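\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Lb}{\bar L}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Weyl laws for the Cauchy--Szeg\H{o} commutator]{Weyl laws for commutators of the Cauchy--Szeg\H{o} projection on Levi-degenerate hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider pseudoconvex hypersurfaces of finite type in $\C^2$, either compact or polynomial models. For every locally integrable symbol $b$ we show that the singular values of the commutator of $b$ with the Cauchy--Szeg\H{o} projection obey an exact Weyl law: $ns_n^4$ converges in $[0,\infty]$ to $1/(2\pi^2)$ times a CR invariant energy of $b$, weighted by the inverse of the Levi form. This characterizes the endpoint class $S^{4,\infty}$. On the models $\operatorname{Im}w=|z|^{2k}/2k$ the energy of a smooth symbol is usually infinite, and we find the exact asymptotics in that case too.
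\end{abstract}

\maketitle

\section{Introduction: background and main results}

The singular values of the commutator of a function with the Cauchy--Szeg\H{o} projection reflect both the smoothness of the function and the geometry of the hypersurface. In this paper we determine their exact decay at the critical index when the Levi form is allowed to vanish. Throughout, $M$ is one of the following.
\begin{itemize}
\item[(A)] The boundary of a smooth bounded pseudoconvex domain of finite type in $\C^2$, with surface measure $\mu$ and a nowhere vanishing tangential $(1,0)$ vector field $L$.
\item[(B)] A model $M_P=\{\operatorname{Im}w=P(z)\}$, where $P$ is a subharmonic, nonharmonic polynomial. We use the coordinates $(z,t)$, $t=\operatorname{Re}w$, Lebesgue measure $\mu$, and $\Lb=\partial_{\bar z}-iP_{\bar z}\partial_t$.
\end{itemize}
The choice $P=|z|^{2k}/2k$, $k\ge2$, gives the hypersurfaces $\partial\Omega_k$ of \cite{CLOW}. Write $2\Lb=X_1+iX_2$ and, viewing $d\mu$ as a volume form, define the Levi function
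$$\lambda=|d\mu(X_1,X_2,[X_1,X_2])|.$$
In case (B), $\lambda=\Delta P$. For a distribution $u$ put
$$\E(u)=\int_M\frac{|u|^4}{\lambda}\,d\mu$$
if $u\in L^1_{\rm loc}$, and $\E(u)=\infty$ otherwise. The quantity $\E(\Lb b)$ does not change when $L$ is multiplied by a nonvanishing function, or $\mu$ by a positive one.

Let $S$ be the orthogonal projection of $L^2(M)$ onto $\ker\Lb$. It maps $C_c^\infty$ into $C^\infty$, so for $b\in L^1_{\rm loc}$ the commutator $[b,S]$ is defined as a form on $C_c^\infty$. For a bounded operator $T$ let $N(s,T)$ be the rank of $\mathbf 1_{(s,\infty)}(|T|)$, and put $N(s,T)=\infty$ if $T$ is not bounded. If $T$ is compact, $N(s,T)$ counts the singular values $s_n(T)>s$. The class $S^p$ is defined by $\sum s_n^p<\infty$, and $\|T\|_{S^{4,\infty}}^4=\sup_ss^4N(s,T)$.

The study of Schatten class commutators in several variables goes back to Janson and Wolff \cite{JW}; for the Cauchy--Szeg\H{o} projection on the Heisenberg group see \cite{FR,FLL}. Chang, Li, Ottazzi and Wu \cite[Theorem 1.3]{CLOW} treated $\partial\Omega_k$. They characterized $[b,S]\in S^p$ for $p>4$ by a Besov norm, and showed that for $p\le4$ a symbol in $C^2\cap{\rm VMO}$ must be constant. Hyt\"onen \cite{H1} extended the Besov characterization to spaces of homogeneous type, and the constancy statement to those with a Poincar\'e inequality. In \cite{H1,H2} he characterized the weak endpoint class by a Sobolev norm, provided the space also carries a suitable Ahlfors regular measure. In that setting he proved in \cite{H3} that, for commutators in $S^{d,\infty}$, the upper and lower limits of $n^{1/d}s_n$ are comparable to this norm. Exact limits are known for Euclidean and Bessel--Riesz transforms \cite{FSZ,FLSZ}. In the strictly pseudoconvex setting there are trace formulas: see \cite{EGZ,EZ} for Hankel operators with smooth symbols and \cite{FLMSZ} for Riesz transforms on the Heisenberg group.

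Our main result is the following.

\begin{theorem}\label{T1}
For every $b\in L^1_{\rm loc}(M)$,
\begin{equation}\label{weyl}
\lim_{s\to0}s^4N(s,[b,S])=\frac1{2\pi^2}\big(\E(\Lb b)+\E(Lb)\big)\qquad\text{in }[0,\infty].
\end{equation}
Moreover, $\|[b,S]\|_{S^{4,\infty}}^4\approx\E(\Lb b)+\E(Lb)$, with constants depending only on $M$.
\end{theorem}

For a compact commutator, the left side of \eqref{weyl} equals $\lim ns_n^4$. On $\partial\Omega_k$ the right side is
$$\frac1{4\pi^2k}\int\frac{|\Lb b|^4+|Lb|^4}{|z|^{2k-2}}\,d\mu .$$

Theorem \ref{T1} goes beyond the results above in three ways. First, it covers every hypersurface in (A) and (B), with no Ahlfors regularity. Second, the limit exists and is computed. Third, nothing is assumed about $b$ or about the commutator. In particular,
$$\liminf_{n\to\infty}n^{1/4}s_n([b,S])=0\quad\Longleftrightarrow\quad b\text{ is constant},$$
since $X_1b=X_2b=0$ forces $b$ to be constant. This strengthens part (2) of \cite[Theorem 1.3]{CLOW}. The analogous statement in \cite{H3} assumes in addition that the upper limit is finite.

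The two terms in \eqref{weyl} come from two Hankel operators. Call $b\in L^1_{\rm loc}$ \emph{admissible} if $bSf\in L^2$ for all $f\in C_c^\infty$, so that $H_b=(I-S)bS$ is defined on $C_c^\infty$. Bounded functions are admissible, and in case (A) so is all of $L^2$.

\begin{theorem}\label{T2}
For every admissible $b$, we have $\lim_{s\to0}s^4N(s,H_b)=\E(\Lb b)/(2\pi^2)$ in $[0,\infty]$, and $\|H_b\|^4_{S^{4,\infty}}\approx\E(\Lb b)$.
\end{theorem}

On $\partial\Omega_k$ the weight $|z|^{2-2k}$ is not locally integrable, so a typical smooth symbol has infinite energy. Its singular values are then governed by the line $z=0$. Put $\gamma_{-1}=0$, $\gamma_j=\Gamma(\frac{j+2}k)/\Gamma(\frac{j+1}k)$ for $j\ge0$, and
$$c_k=\frac k{2\pi}\sum_{j\ge0}(\gamma_j-\gamma_{j-1})^k .$$
This is finite for $k\ge3$, because $\gamma_j-\gamma_{j-1}=O(j^{1/k-1})$.

\begin{theorem}\label{T3}
Let $b\in C^1_c(\partial\Omega_k)$ and $J=\int_\R\big(|b_{\bar z}(0,t)|^{2k}+|b_z(0,t)|^{2k}\big)\,dt$. Then
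$$\lim_{s\to0}\frac{s^4N(s,[b,S])}{\log(1/s)}=\frac J{4\pi}\quad(k=2),\qquad
\lim_{s\to0}s^{2k}N(s,[b,S])=c_kJ\quad(k\ge3).$$
The same holds for $H_b$, with the term $b_z$ omitted from $J$.
\end{theorem}

Thus, when $J\ne0$, we have $[b,S]\in S^p$ exactly for $p>2k$. Related effects are known for Hankel operators on Bergman spaces \cite{KLR} and for singular sub-Laplacians \cite{CHT}.

The proofs do not use the lifting of \cite{CLOW}. We compare $M$ with polynomial models by the scaling method of several complex variables. We express $H_b$ through a solution operator for $\Lb$, as Luecking \cite{Lu} did for Bergman spaces. The upper bound adapts Cwikel's splitting \cite{Cw}; a different short route to such bounds is in \cite{H3}. The constant is found by the moment method of Szeg\H{o} limit theorems, and extended to rough symbols by density, as in \cite{FSZ}. The main new step is Proposition \ref{lower}, which recovers the regularity of $b$ from a bound on $N(s,\cdot)$ along a single sequence $s\to0$. It is in the spirit of the Bourgain--Nguyen theorem \cite{BN}. We do not treat infinite type or higher dimensions.

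\section{Preliminaries on the hypersurface $(M,\rho,\mu)$}

\subsection{The control metric}
Let $\rho$ be the Carnot--Carath\'eodory distance of $X_1,X_2$, with balls $B(x,r)$, and let $AB$ be the concentric dilate of a ball $B$. We write $\nabla=(X_1,X_2)$, $|E|=\mu(E)$, $dx=d\mu(x)$, and $\M$ for the uncentred maximal operator. A \emph{cutoff} for a ball $B$ of radius $r$ is a function $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$, $\chi=1$ on $\frac12B$ and $|\nabla\chi|\lesssim1/r$. Cutoffs are obtained by mollifying a function of the distance.

We recall the following from \cite{NSW,NRSW,NS}. Let $m$ be the maximal type of $M$. At each $x\in M$ there are holomorphic coordinates centred at $x$ in which $M$ is given by
$$\operatorname{Im}w=P_x(z)+R_x(z,t),\qquad P_x(z)=\sum_{j,l\ge1,\ j+l\le m}a_{jl}(x)z^j\bar z^l .$$
Here $t=\operatorname{Re}w$, $R_x=O(|z|^{m+1}+|zt|+t^2)$ and $\sum|a_{jl}(x)|\gtrsim1$. In case (A) the charts have uniform size and uniform smooth bounds. In case (B) they are global and $R_x=0$. We normalize them so that the pseudoconvex side lies above the graph, and so that $L=\partial_z$ and $d\mu$ is Lebesgue measure at $x$. Then $a_{11}(x)=\lambda(x)/4$. With $\Lambda(x,r)=\sum|a_{jl}(x)|r^{j+l}$,
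\begin{equation}\label{box}
B(x,r/C)\subset\{|z|<r,\ |t|<\Lambda(x,r)\}\subset B(x,Cr),\qquad |B(x,r)|\approx r^2\Lambda(x,r),
\end{equation}
for small $r$ in case (A) and for all $r$ in case (B).

Put $V(x,r)=|B(x,r)|$, except that $V(x,r)=r^4$ when $r>\operatorname{diam}M$. For $A\ge1$,
\begin{equation}\label{vol}
A^4V(x,r)\lesssim V(x,Ar)\lesssim A^{m+2}V(x,r),\qquad r^4\lambda(x)\lesssim V(x,r).
\end{equation}
For $x$ in a compact set $F$ and $r\le1$ we also have
\begin{equation}\label{vol2}
V(x,r)\lesssim r^4(\lambda(x)+C_Fr).
\end{equation}
The set $Z=\{\lambda=0\}$ is null, since $\lambda$ vanishes only to finite order.

Let $V(x,y)=V(x,\rho(x,y))$ and $\kappa(x,y)=\rho(x,y)/V(x,y)\approx\kappa(y,x)$. Summing over dyadic annuli and using \eqref{vol} gives
\begin{equation}\label{nearfar}
\int_{\rho(x,y)<r}\kappa(x,y)|f(y)|\,dy\lesssim r\M f(x),\qquad
\int_{\rho(x,y)\ge r}\kappa(x,y)^2dy\lesssim\frac{r^2}{V(x,r)} .
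\end{equation}

\subsection{The Cauchy--Szeg\H{o} kernel}
We use two published estimates, valid in both cases (A) and (B).

\begin{theorem}[\cite{Ch,NRSW,NS}; see also \cite{St}]\label{known}
{\rm(i)} $S$ maps $C_c^\infty$ into $C^\infty$. Its kernel is smooth off the diagonal, and
$$|S(x,y)|+\rho(x,y)\big(|\nabla_xS(x,y)|+|\nabla_yS(x,y)|\big)\lesssim V(x,y)^{-1}.$$
{\rm(ii)} There is an integral operator $K$ with $|K(x,y)|\lesssim\kappa(x,y)$ such that $(I-S)\phi=K\Lb\phi$ for $\phi\in C_c^\infty$.
\end{theorem}

In the language of these references, $S$ is an NIS operator of order $0$ and the relative inverse $\Box_b^{-1}$ of $\Box_b=\Lb^*\Lb$ is NIS of order $2$; one takes $K=\Box_b^{-1}\Lb^*$. By (ii) and \eqref{nearfar}, for $\phi\in C_c^\infty(B(x,r))$,
\begin{equation}\label{local}
\|(I-S)\phi\|_2^2=\langle K\Lb\phi,\phi\rangle\lesssim r\|\Lb\phi\|_2\|\phi\|_2 .
\end{equation}

Objects attached to a model $M_Q$ carry the index $Q$. The Fourier transform in $t$ turns $S_Q$ into the direct integral of the orthogonal projections $\Pi_\tau$ of $L^2(\C)$ onto
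$$\mathcal F_\tau=\{he^{-\tau Q}\in L^2(\C):h\text{ entire}\}.$$

\subsection{Counting singular values}
We will use
\begin{equation}\label{fan}
N(s+s',T+T')\le N(s,T)+N(s',T'),\qquad N(s,T)\le s^{-2}\|T\|_{S^2}^2 .
\end{equation}
Both inequalities remain true in a von Neumann algebra with a semifinite trace, with rank replaced by trace \cite{FK}.

\section{Rescaling $M$ to a model and non-degeneracy of the kernel}

Let $x_n\in M$, $r_n\to0$ and $\Lambda_n=\Lambda(x_n,r_n)$. For $\xi=(\zeta,\sigma)\in\C\times\R$ let $\Phi_n\xi$ be the point with coordinates $(r_n\zeta,\Lambda_n\sigma)$ in the chart at $x_n$. Along a subsequence,
\begin{equation}\label{Q}
\Lambda_n^{-1}P_{x_n}(r_n\zeta)\to Q(\zeta),
\end{equation}
where $Q$ is a nonzero polynomial without harmonic terms.

\begin{lemma}\label{scale}
If \eqref{Q} holds, then $Q$ is subharmonic, and
$$r_n^{-1}\rho(\Phi_n\xi,\Phi_n\eta)\to\rho_Q(\xi,\eta),\qquad r_n^2\Lambda_nS(\Phi_n\xi,\Phi_n\eta)\to S_Q(\xi,\eta).$$
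The first limit is locally uniform, and the second is locally uniform off the diagonal.
\end{lemma}

\begin{proof}
In case (A) we have $r_n^m\lesssim\Lambda_n\lesssim r_n^2$. So in both cases the rescaled remainder tends to $0$ in $C^\infty_{\rm loc}$. Hence $Q$ is subharmonic, the pullback of $r_n\Lb$ tends to $\Lb_Q$ in $C^\infty_{\rm loc}$, and the density of $\Phi_n^*\mu/(r_n^2\Lambda_n)$ tends to $1$ in $C^\infty_{\rm loc}$.

Let $\rho_n$ be the rescaled distance. The rescaled fields satisfy H\"ormander's condition uniformly on compact sets, so there $\rho_n(\xi,\eta)+\rho_Q(\xi,\eta)\le C|\xi-\eta|^{1/m}$ by \cite{NSW}. By \eqref{box}, horizontal paths of bounded length starting in a compact set stay in a compact set. If the controls of such a path for one of the two systems are used in the other, the endpoint moves by $o(1)$, by Gronwall's inequality. Therefore $\rho_n\to\rho_Q$.

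Let $U_n:L^2(M)\to L^2(\C\times\R)$ be composition with $\Phi_n$ times the square root of the Jacobian, extended by zero outside the chart. Put $S_n=U_nSU_n^*$ and $\Lb_n=r_nU_n\Lb U_n^*$. Let $S_\infty$ be any weak limit point of the positive contractions $S_n$. We claim that $S_\infty=S_Q$.

For $\phi\in C_c^\infty$ and large $n$ we have $S_n\Lb_n^*\phi=0$. Thus $S_\infty\Lb_Q^*\phi=0$, and $S_\infty$ vanishes on $(\ker\Lb_Q)^\perp$. Next let $f\in\ker\Lb_Q$ have compact Fourier support in $t$. Such functions are dense in $\ker\Lb_Q$, and they are smooth by the ellipticity of $\partial_{\bar z}$ in $z$. Let $\chi_R$ be a cutoff for $B_Q(0,R)$ and $\phi=\chi_Rf$. For large $n$, $U_n^*\phi$ is supported in $B(x_n,2Rr_n)$. Applying \eqref{local} and passing to the limit,
$$\|\phi\|_2^2-\langle S_\infty\phi,\phi\rangle\lesssim R\|\Lb_Q\phi\|_2\|\phi\|_2\le C_Q\|f\|_{L^2(\rho_Q(0,\cdot)\ge R/2)}\|f\|_2 .$$
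Letting $R\to\infty$ gives $\langle S_\infty f,f\rangle=\|f\|_2^2$, so $S_\infty f=f$. This proves the claim.

By Theorem \ref{known}(i) and \eqref{vol}, the rescaled kernels are bounded and equicontinuous on compact sets off the diagonal. By the claim, their only possible limit is the kernel of $S_Q$.
\end{proof}

\begin{lemma}\label{peak}
There are $r_0\in(0,1)$ and $A_0>1$ with the following property. For every ball $B$ of radius $r\le r_0$ there is $e_B\in C_c^\infty(A_0B)$ with $\|e_B\|_2=1$ and
$$|Se_B|\gtrsim|B|^{-1/2},\qquad r|\nabla Se_B|\lesssim|B|^{-1/2}\qquad\text{on }B.$$
\end{lemma}

\begin{proof}
We first show that, on any model, $S_Q(0,\eta)\ne0$ for some $\eta\ne0$. Suppose not. By translation invariance, $S_Q((0,t),\cdot)$ vanishes off the diagonal for every $t$. Let $g=g_1(z)g_2(t)$ with $g_1\in C_c^\infty(\C\setminus\{0\})$ and $0\ne g_2\in C_c^\infty(\R)$. For small $z$ we have $|S_Qg(z,t)|\le C(1+|t|)^{-1}$, so $S_Qg(z,\cdot)\to0$ in $L^2(\R)$ as $z\to0$. Taking Fourier transforms gives $\Pi_\tau g_1(0)=0$ for a.e.\ $\tau$. Using a countable $L^2$-dense family of functions $g_1$, we find that for a.e.\ $\tau$ every element of $\mathcal F_\tau$ vanishes at $0$.

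This is false for each $\tau>0$. Indeed, $\Delta Q$ has infinite mass. So $2\tau Q=\varphi+v$, where $\varphi$ is smooth and subharmonic and $v=3\log(1+|z|^2)+O(1)$ is the potential of a compactly supported part of $2\tau\Delta Q$. By \cite[Theorem 4.4.4]{Ho} there is an entire $h$ with $h(0)=1$ and $\int|h|^2e^{-\varphi}(1+|z|^2)^{-3}<\infty$. Then $he^{-\tau Q}\in\mathcal F_\tau$.

It follows that there is $c>0$ such that, for all $x\in M$ and $R\le c$, some $y$ satisfies
$$cR\le\rho(x,y)\le R/c,\qquad|S(x,y)|\ge c/V(x,R).$$
Otherwise there would be counterexamples $(x_n,R_n)$ for $c=1/n$, and Lemma \ref{scale} would produce a model with $S_Q(0,\cdot)=0$ off the origin.

Given $B=B(x,r)$, choose such a $y$ for $R=r/\delta$, where $\delta$ is a small fixed constant. By Theorem \ref{known}(i), $|S(x',y')-S(x,y)|\le\frac12|S(x,y)|$ on $B\times B(y,r)$. An $L^2$-normalized cutoff for $B(y,r)$ then serves as $e_B$.
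\end{proof}

\section{Schatten class estimate: sufficiency}

\begin{lemma}\label{cwikel}
Suppose that $|q(x,y)|\le h(x)\kappa(x,y)$, or that $|q(x,y)|\le h(y)\kappa(x,y)$. Then the operator with kernel $q$ satisfies $N(s,q)\lesssim s^{-4}\E(h)$.
\end{lemma}

\begin{proof}
By taking adjoints it suffices to treat the first case. Let $q'$ be the part of $q$ where $\rho(x,y)<cs/h(x)$, and let $q''=q-q'$. By \eqref{nearfar} and the maximal theorem, $\|q'\|\le s/2$ if $c$ is small enough. By \eqref{nearfar} and \eqref{vol},
$$\|q''\|_{S^2}^2\lesssim s^2\int\frac{dx}{V(x,s/h(x))}\lesssim s^{-2}\E(h).$$
Now apply \eqref{fan}.
\end{proof}

Put $G_u=KuS$. By the lemma,
\begin{equation}\label{upper}
\|G_u\|_{S^{4,\infty}}^4\lesssim\E(u).
\end{equation}

\begin{lemma}\label{formula}
Let $b$ be admissible and $u=\Lb b$. If $\E(u)<\infty$ or $u\in L^\infty$, then $H_bf=G_uf$ for all $f\in C_c^\infty$.
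\end{lemma}

\begin{proof}
The function $\psi=bSf\in L^2$ satisfies $\Lb\psi=uSf\in L^2_{\rm loc}$. Let $\chi_R=1$ in case (A). In case (B) let $\chi_R$ be a cutoff for $B(0,R)$. By Friedrichs' lemma, Theorem \ref{known}(ii) applies to $\chi_R\psi$. So for $g\in C_c^\infty$,
$$\langle(I-S)\chi_R\psi,g\rangle=\langle\chi_RuSf,K^*g\rangle+\langle\psi\Lb\chi_R,K^*g\rangle .$$
For large $R$ we have $|K^*g|\le C_gR/V(0,R)$ on the support of $\nabla\chi_R$. Hence the last term is $O(V(0,R)^{-1/2})$. The product $|uSf||K^*g|$ is integrable. This follows from Lemma \ref{cwikel} for the kernel $|K(x,y)u(y)|$ if $\E(u)<\infty$, and from $K^*g\in L^2$ if $u$ is bounded. Let $R\to\infty$.
\end{proof}

\section{Schatten class estimate: necessity}

In this section $u$ is a distribution and $T$ is a bounded operator such that
\begin{equation}\label{eqn}
\Lb(Tf)=u\,Sf\qquad\text{for all }f\in C_c^\infty .
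\end{equation}
Since $S\Lb^*\phi=0$ for $\phi\in C_c^\infty$, this holds with $u=\Lb b$ for $T=H_b$ and for $T=[b,S]$, whenever they are bounded.

For a ball $B$ of radius $r\le r_0$, a distribution $v$ and a smooth function $h$, put
\begin{gather*}
\|v\|_B=\sup\big\{|\langle v,\phi\rangle|:\ \phi\in C_c^\infty(B),\ |\phi|\le r/|B|,\ |\nabla\phi|\le1/|B|\big\},\\
[h]_B=\sup_B|h|+r\sup_B|\nabla h| .
\end{gather*}
Then $\|hv\|_B\le[h]_B\|v\|_B$ and $\|\Lb g\|_B\lesssim|B|^{-1/2}\|g\|_{L^2(B)}$. Lemma \ref{peak} gives $[1/Se_B]_B\lesssim|B|^{1/2}$. With \eqref{eqn} we obtain
\begin{equation}\label{oneball}
\|u\|_B\lesssim|B|^{1/2}\|u\,Se_B\|_B\lesssim\|T\| .
\end{equation}

\begin{lemma}\label{count}
There are constants $A\ge4$, $C_*$ and $r_1>0$, depending only on $M$, with the following property. If $B_1,\dots,B_n$ have radii at most $r_1$, the balls $AB_i$ are disjoint, and $\|u\|_{B_i}>C_*s$ for each $i$, then $n\le N(s,T)$.
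\end{lemma}

\begin{proof}
Take $A\ge\max(A_0,4)$, and $r_1\le r_0$ with $Ar_1\le\operatorname{diam}M$. Let $f=\sum a_ie_{B_i}\ne0$, so that $\|f\|_2^2=\sum|a_i|^2$. Write
$$Sf=a_iSe_{B_i}+g_i,\qquad g_i=S(f\mathbf 1_{M\setminus AB_i}),\qquad\delta_i=|B_i|^{1/2}[g_i]_{B_i}.$$
By \eqref{eqn} and the first inequality in \eqref{oneball}, there is $c_0>0$ such that
\begin{equation}\label{eachball}
\|Tf\|_{L^2(B_i)}\gtrsim|B_i|^{1/2}\|u\,Sf\|_{B_i}\ge(c_0|a_i|-\delta_i)_+\|u\|_{B_i}.
\end{equation}

Let $r$ be the radius of $B_i$. On $\frac A2B_i$, Theorem \ref{known}(i) gives $|\nabla g_i|\lesssim(Ar)^{-1}\inf_{AB_i}\M f$, with a constant independent of $A$. So the oscillation of $g_i$ on that ball is at most $C\inf_{AB_i}\M f$. Also $\|g_i\|_{L^2(AB_i)}\le\|Sf\|_{L^2(AB_i)}+|a_i|$. Hence
$$\delta_i^2\lesssim\frac{|B_i|}{|AB_i|}\Big(\|\M f\|^2_{L^2(AB_i)}+\|Sf\|^2_{L^2(AB_i)}+|a_i|^2\Big).$$
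Summing and using \eqref{vol}, we get $\sum\delta_i^2\lesssim A^{-4}\|f\|_2^2$. Fix $A$ so large that this sum is at most $c_0^2\|f\|_2^2/4$. Then \eqref{eachball} gives $\|Tf\|_2\gtrsim C_*s\|f\|_2$. If $C_*$ is large, we have $\|Tf\|_2>s\|f\|_2$ for all nonzero $f$ in a space of dimension $n$.
\end{proof}

\begin{proposition}\label{lower}
Under \eqref{eqn}, $\E(u)\lesssim\liminf_{s\to0}s^4N(s,T)$.
\end{proposition}

\begin{proof}
We may assume that $s^4N(s,T)\le C_0$ along a sequence $s\to0$. Call a ball \emph{bad} if $\|u\|_B>C_*s$.

\emph{Step 1: $u\in L^2_{\rm loc}$.} Fix a small $s$ in the sequence. Let $n=N(s,T)$ and $\eta=2^{-l}s$, with $l$ a positive integer. Go through the radii $\eta,2\eta,\dots,s$ in this order. At each stage select a maximal family of bad balls of that radius whose $A$-dilates are disjoint from one another and from those selected earlier. By Lemma \ref{count}, the set $Y$ of selected centres has at most $n$ points. By maximality, every bad ball $B(x,r)$ with $r$ in the list satisfies $\dist(x,Y)<2Ar$.

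The function
$$\sigma(x)=\min\big\{s,\max\{\eta,\dist(x,Y)/(2A)\}\big\}$$
is $\frac18$-Lipschitz. By Vitali's lemma there are balls $B_i=B(x_i,\varrho_i)$, with $\varrho_i$ in the list and $\sigma(x_i)/2<\varrho_i\le\sigma(x_i)$, such that the $\frac1{10}B_i$ are disjoint and the $\frac12B_i$ cover $M$. Since $\sigma\approx\varrho_i$ on $B_i$, these balls have bounded overlap. They carry a partition of unity $\psi_i\in C_c^\infty(B_i)$ with $|\nabla\psi_i|\lesssim1/\varrho_i$.

Let $U$ be a relatively compact open set, $U'$ its $1$-neighbourhood, and $\phi\in C_c^\infty(U)$. By the definition of $\|u\|_{B_i}$,
$$|\langle u,\psi_i\phi\rangle|\lesssim\|u\|_{B_i}\int_{B_i}\sigma^{-1}\big(|\phi|+s\|\nabla\phi\|_\infty\big).$$
If $\dist(x_i,Y)\ge2A\eta$, then $\dist(x_i,Y)\ge2A\varrho_i$, so $B_i$ is not bad. There are at most $Cn$ other balls, and they have radius $\eta$. By \eqref{oneball} and \eqref{vol2}, they contribute at most $C_\phi\|T\|n\eta^3$ in total. Therefore
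\begin{equation}\label{sum}
|\langle u,\phi\rangle|\lesssim\int_{U'}\frac s\sigma\big(|\phi|+s\|\nabla\phi\|_\infty\big)+C_\phi\|T\|n\eta^3 .
\end{equation}
For $a>1$, the set where $s/\sigma>a$ lies in the balls of radius $2As/a$ about the points of $Y$. By \eqref{vol2}, its intersection with $U'$ has measure at most $C_Un(s/a)^4\le C_UC_0a^{-4}$. So $s/\sigma$ is bounded in $L^2(U')$, independently of $s$ and $\eta$. In \eqref{sum} let $\eta\to0$, and then let $s\to0$ along the sequence. We obtain $|\langle u,\phi\rangle|\le C(U,C_0)\|\phi\|_2$.

\emph{Step 2: the energy.} Testing $u$ against a multiple of a cutoff shows that, at each Lebesgue point $x$,
$$\|u\|_{B(x,r)}\ge c_1r|u(x)|\qquad\text{for all small }r,$$
where $c_1$ depends only on $M$. Take finitely many compact sets $F_j\subset\{2^j\le|u|<2^{j+1}\}\setminus Z$ on which this holds with a uniform threshold for $r$. By Egorov's theorem, such sets exhaust $\{u\ne0\}$ up to a null set.

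Put $\varrho_j=2^{1-j}C_*s/c_1$. For small $s$, the balls $B(x,\varrho_j)$ with $x\in F_j$ are bad. By \eqref{vol} and \eqref{vol2}, for small $s$ a maximal $2A\varrho_j$-separated subset of $F_j$ has cardinality at least a constant times
$$\int_{F_j}\frac{dx}{V(x,\varrho_j)}\gtrsim s^{-4}\int_{F_j}\frac{|u|^4}\lambda .$$
The $F_j$ are at positive distance from one another, so Lemma \ref{count} applies to all these balls together when $s$ is small. Hence $\liminf s^4N(s,T)\gtrsim\sum_j\int_{F_j}|u|^4/\lambda$, and the proposition follows.
\end{proof}

\section{Spectral asymptotics: proof of Theorems \ref{T1} and \ref{T2}}

\subsection{Reduction to a truncated kernel}
Fix $u\in C_c(M)$ with nonempty support $F$. In this subsection and in Lemma \ref{moments}, constants may depend on $u$. Put
$$W(s)=\int_F\frac{dx}{V(x,s)} .$$
In case (A) let $\beta_1,\beta_2$ be the conjugates of the coordinate functions of $\C^2$. In case (B) use the single function $\beta_1=\bar z$. The $\Lb\beta_i$ are bounded and have no common zero, so $u=\sum u_i\Lb\beta_i$ with $u_i$ continuous and supported in $F$.

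The functions $\beta_i$ and $\bar\beta_i$ are admissible; in case (B) this follows from $|z|\le\rho(0,\cdot)$ and \eqref{nearfar}. Since $\bar\beta_iSg\in\ker\Lb$ for $g\in C_c^\infty$, we have $H_{\beta_i}=[\beta_i,S]$. This is the integral operator with kernel $(\beta_i(x)-\beta_i(y))S(x,y)=O(\kappa)$. Indeed, the two forms agree on functions with disjoint supports, and both have norm $O(\delta)$ on functions supported in a ball of radius $\delta$. A partition of unity of mesh $\delta\to0$ shows that they coincide. By Lemma \ref{formula}, $G_u$ is therefore the sum of $\sum[K,u_i](\Lb\beta_i)S$ and the operator with kernel
$$q(x,y)=\sum_iu_i(x)(\beta_i(x)-\beta_i(y))S(x,y).$$

For $0<\eps<1$ let $\omega_\eps:\R\to[0,1]$ be continuous, equal to $1$ on $[\eps,1/\eps]$ and supported in $[\eps/2,2/\eps]$. Let $T_{s,\eps}$ have kernel $q_{s,\eps}=s^{-1}q\,\omega_\eps(\rho/s)$. Then $\|T_{s,\eps}\|\lesssim1/\eps$. We claim that for $s<s(\eps)$,
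\begin{equation}\label{split}
s^{-1}G_u=T_{s,\eps}+R'+R'',\qquad\|R'\|\lesssim\eps,\qquad\|R''\|_{S^2}^2\lesssim\eps^2W(s).
\end{equation}
By \eqref{nearfar}, the part of $s^{-1}(q-sq_{s,\eps})$ where $\rho<\eps s$ has norm $O(\eps)$. The part where $\rho>s/\eps$ has squared Hilbert--Schmidt norm at most $C\eps^{-2}W(s/\eps)\lesssim\eps^2W(s)$. The same bound holds for the part of $s^{-1}[K,u_i]$ where $\rho>s/\eps$, because this kernel vanishes unless $x$ or $y$ lies in $F$. The remaining part of $s^{-1}[K,u_i]$ has norm $o(1)$ as $s\to0$, by the uniform continuity of $u_i$. This proves \eqref{split}.

Let $D_j(x,s)$ be the value at $(x,x)$ of the kernel of $(T_{s,\eps}T_{s,\eps}^*)^j$, $j\ge1$. It is an integral of a product of $2j$ kernels over $2j-1$ points within distance $C_{j,\eps}s$ of $x$. Thus
\begin{equation}\label{dom}
\operatorname{Tr}(T_{s,\eps}T_{s,\eps}^*)^j=\int D_j(x,s)\,dx,\qquad|D_j(x,s)|\le C_{j,\eps}\frac{\mathbf 1_F(x)}{V(x,s)} .
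\end{equation}

On a model $M_Q$ let $H=[\bar z,S_Q]$, and let $H_\eps$ have kernel $(\bar z-\bar z')S_Q\,\omega_\eps(\rho_Q)$. Suppose that $x_n\to x$ and that \eqref{Q} holds with $r_n=s_n\to0$. Since $L\beta_i=0$ and $\Lambda_n=O(s_n^2)$, we have
$$s_n^{-1}\big(\beta_i(\Phi_n\xi)-\beta_i(x_n)\big)\to\Lb\beta_i(x)\,\bar\zeta .$$
By Lemma \ref{scale}, $s_n^2\Lambda_nq_{s_n,\eps}(\Phi_n\xi,\Phi_n\eta)\to u(x)H_\eps(\xi,\eta)$ locally uniformly. Changing variables in the integral defining $D_j$ gives
\begin{equation}\label{pointwise}
s_n^2\Lambda_nD_j(x_n,s_n)\to|u(x)|^{2j}\,(H_\eps H_\eps^*)^j(0,0).
\end{equation}

\subsection{The model operators}
We need two models, each with a von Neumann algebra and a semifinite trace.
\begin{itemize}
\item[(a)] $Q=|z|^2$, so that $M_Q$ is the Heisenberg group. We take the operators commuting with left translations, with $\tr(RR^*)=\int|R(0,\eta)|^2d\eta$.
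\item[(b)] $Q=|z|^{2k}/2k$ with $k\ge3$. We take the operators commuting with translations in $t$, with $\tr(RR^*)=\int_\C\int|R((z,0),\eta)|^2d\eta\,dz$.
\end{itemize}
For a positive operator with Fourier fibres $R_\tau$, these traces are $\frac1{2\pi}\int R_\tau(0,0)\,d\tau$ and $\frac1{2\pi}\int\operatorname{Tr}R_\tau\,d\tau$, respectively. In (b) we have $V((z,t),r)\approx r^4(|z|+r)^{2k-2}$, so $1/V((z,0),1)$ is integrable over $\C$. Hence in both cases \eqref{nearfar} gives
\begin{equation}\label{split2}
H=H_\eps+R'+R'',\qquad\|R'\|\lesssim\eps,\qquad\tr(R''R''^*)\lesssim\eps^2 .
\end{equation}

\begin{lemma}\label{model}
The function $d(a)=\tr\mathbf 1_{(a,\infty)}(|H|)$ equals $a^{-4}/(8\pi^2)$ in case {\rm(a)} and $c_ka^{-2k}$ in case {\rm(b)}.
\end{lemma}

\begin{proof}
The fibre of $H$ is $H_\tau=(I-\Pi_\tau)\bar z\Pi_\tau$, which vanishes for $\tau\le0$. For $\tau>0$ the functions $z^je^{-\tau Q}$, $j\ge0$, form an orthogonal basis of $\mathcal F_\tau$; let $\alpha_j$ be their squared norms. By rotation invariance their images under $H_\tau$ are orthogonal. So they diagonalize $H_\tau^*H_\tau$, with eigenvalues
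$$\alpha_{j+1}/\alpha_j-\alpha_j/\alpha_{j-1},$$
where the second term is absent for $j=0$.

In case (a) all these eigenvalues equal $1/(2\tau)$, and $\Pi_\tau(0,0)=2\tau/\pi$. Hence
$$d(a)=\frac1{2\pi}\int_0^{1/(2a^2)}\frac{2\tau}\pi\,d\tau=\frac1{8\pi^2a^4}.$$
In case (b), $\alpha_j=\frac\pi k(k/\tau)^{(j+1)/k}\Gamma(\frac{j+1}k)$, so the eigenvalues are $(k/\tau)^{1/k}(\gamma_j-\gamma_{j-1})$. The $j$th one exceeds $a^2$ exactly when $\tau<k(\gamma_j-\gamma_{j-1})^ka^{-2k}$. Integrate in $\tau$ and sum over $j$.
\end{proof}

\begin{lemma}\label{moments}
Fix model {\rm(a)} with $p=4$, or model {\rm(b)} with $p=2k$. Let $w(s)\gtrsim W(s)$ and let $\nu$ be a finite measure on $F$. Suppose that for all $\eps$ and all $j\ge1$,
\begin{equation}\label{hyp}
\lim_{s\to0}\frac1{w(s)}\int D_j(x,s)\,dx=\tr(H_\eps H_\eps^*)^j\int|u|^{2j}d\nu .
\end{equation}
Then $N(s,G_u)/w(s)\to d(1)\int|u|^pd\nu$ as $s\to0$.
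\end{lemma}

\begin{proof}
Put $I(a)=\int d(a/|u|)\,d\nu=a^{-p}d(1)\int|u|^pd\nu$, and define $I_\eps(a)$ in the same way from $H_\eps$. For fixed $\eps$, the operators $T_{s,\eps}$ and $u(x)H_\eps$ are uniformly bounded. So by the Weierstrass theorem, \eqref{hyp} extends from powers to continuous functions vanishing near $0$. Thus for $0<a'<a<a''$,
$$I_\eps(a'')\le\liminf_{s\to0}\frac{N(a,T_{s,\eps})}{w(s)}\le\limsup_{s\to0}\frac{N(a,T_{s,\eps})}{w(s)}\le I_\eps(a').$$
Let $h=\sqrt\eps$ be small. By \eqref{fan}, removing the remainders in \eqref{split} shifts the level by at most $2h$ and changes the normalized count by $O(\eps^2/h^2)=O(\eps)$. The same is true for $I$ and $I_\eps$, by \eqref{split2}. Hence the lower and upper limits of $N(1,s^{-1}G_u)/w(s)$ lie between $I(1+5h)-C\eps$ and $I(1-5h)+C\eps$. Let $\eps\to0$.
\end{proof}

\subsection{Proof of the Weyl law}

\begin{proposition}\label{Gu}
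If $\E(u)<\infty$, then $s^4N(s,G_u)\to\E(u)/(2\pi^2)$ as $s\to0$.
\end{proposition}

\begin{proof}
First let $u\in C_c(M\setminus Z)$. For fixed $x\in F$ we have $\Lambda(x,s)\sim\lambda(x)s^2/4$, and \eqref{Q} holds with $Q=|\zeta|^2$. By \eqref{pointwise},
$$s^4D_j(x,s)\to\frac4{\lambda(x)}|u(x)|^{2j}\tr(H_\eps H_\eps^*)^j .$$
By \eqref{dom} and \eqref{vol}, the left side is bounded on $F$. So \eqref{hyp} holds for model (a), with $w(s)=s^{-4}$ and $d\nu=4\lambda^{-1}d\mu$. Lemmas \ref{model} and \ref{moments} give the assertion.

In general, choose $u_n\in C_c(M\setminus Z)$ with $\E(u-u_n)\to0$. By \eqref{fan} and \eqref{upper}, for $0<\delta<1$,
$$N(s,G_u)\le N((1-\delta)s,G_{u_n})+C(\delta s)^{-4}\E(u-u_n),$$
and the same holds with $u$ and $u_n$ interchanged. Multiply by $s^4$, and let $s\to0$, then $n\to\infty$, then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
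If $\E(\Lb b)<\infty$, then $H_b=G_{\Lb b}$ by Lemma \ref{formula}. Proposition \ref{Gu} gives the limit, and hence the lower bound for the norm. The upper bound is \eqref{upper}. If $\E(\Lb b)=\infty$, then either $H_b$ is unbounded, or Proposition \ref{lower} shows that the limit is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Note that $\E(Lb)=\E(\Lb\bar b)$ and $[b,S]^*=-[\bar b,S]$. If one of the two energies is infinite, then either $[b,S]$ is unbounded, or Proposition \ref{lower} applies to it or to its adjoint. In both cases the limit is infinite.

Suppose that both energies are finite. Let $b_n=\vartheta_n(\operatorname{Re}b)+i\vartheta_n(\operatorname{Im}b)$, where $\vartheta_n$ is smooth and bounded, $|\vartheta_n'|\le1$, and $\vartheta_n(a)=a$ for $|a|\le n$. Then $b_n\to b$ in $L^1_{\rm loc}$. By the chain rule and dominated convergence, $\E(X_i(b-b_n))\to0$ for $i=1,2$. Since $b_n$ is bounded,
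$$[b_n,S]=H_{b_n}-H_{\bar b_n}^*=G_{\Lb b_n}-G_{\Lb\bar b_n}^* .$$
The left side converges to $[b,S]$ as a form on $C_c^\infty$. The right side converges in norm, by \eqref{upper}. Hence $[b,S]=G_{\Lb b}-G^*_{\Lb\bar b}$. As norm limits of Hankel operators, $G_{\Lb b}$ and $G_{\Lb\bar b}$ vanish on $\ker S$ and have range in $\ker S$. Therefore
\begin{equation}\label{add}
N(s,[b,S])=N(s,G_{\Lb b})+N(s,G_{\Lb\bar b}).
\end{equation}
The theorem follows from Proposition \ref{Gu} and \eqref{upper}.
\end{proof}

\begin{example}
On the unit sphere take $L=\bar z_2\partial_{z_1}-\bar z_1\partial_{z_2}$, so that $\lambda=2$, and let $b=\bar z_1$. Then $\E(\Lb b)=\frac12\int|z_2|^4d\mu=\pi^2/3$ and $Lb=0$, so the limit in \eqref{weyl} is $1/6$. This agrees with a direct count of the eigenvalues $\frac{l+1}{(j+l+1)(j+l+2)}$ of $H_b^*H_b$ on the monomials $z_1^jz_2^l$.
\end{example}

\section{Smooth symbols on $\partial\Omega_k$: proof of Theorem \ref{T3}}

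Let $u=\Lb b\in C_c(\partial\Omega_k)$, so that $u(0,t)=b_{\bar z}(0,t)$. By Lemma \ref{formula}, $H_b=G_u$. Since $b$ is bounded, \eqref{add} holds, and it suffices to treat $G_u$. Recall that $V((z,t),s)\approx s^4(|z|+s)^{2k-2}$.

\emph{The case $k\ge3$.} Here $W(s)\lesssim s^{-2k}$. The kernel $S$ and the distance $\rho$ are invariant under translations in $t$. They are homogeneous of degrees $-2k-2$ and $1$ under $(z,t)\mapsto(sz,s^{2k}t)$. By the continuity of $u$, with $H_\eps$ taken from model (b),
$$s^{2k+2}D_j((s\zeta,t),s)\to|u(0,t)|^{2j}\,(H_\eps H_\eps^*)^j((\zeta,0),(\zeta,0)).$$
By \eqref{dom}, the left side is at most $C(1+|\zeta|)^{2-2k}$, and it vanishes for $t$ outside a bounded interval. Substitute $z=s\zeta$ in $\int D_j\,dx$ and apply dominated convergence. This gives \eqref{hyp} for model (b), with $w(s)=s^{-2k}$ and $d\nu=dt$ on the line $z=0$. By Lemmas \ref{model} and \ref{moments},
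$$s^{2k}N(s,G_u)\to c_k\int|u(0,t)|^{2k}dt .$$

\emph{The case $k=2$.} Here $W(s)\lesssim s^{-4}\log(1/s)$ for small $s$, and $\Lambda((z,t),s)=|z|^2s^2+|z|s^3+s^4/4$. If $(z_n,t_n)\to(0,t)$ and $s_n/|z_n|\to0$, then $\Lambda_n\sim|z_n|^2s_n^2$ and \eqref{Q} holds with $Q=|\zeta|^2$. Let $\theta_j=\tr(H_\eps H_\eps^*)^j$ in model (a). By \eqref{pointwise} and compactness, the difference
$$s^4|z|^2D_j((z,t),s)-\theta_j|u(0,t)|^{2j}$$
tends to $0$ as $R\to\infty$, uniformly in $s$ and in the region $Rs<|z|<1/R$. It vanishes for $t$ outside a bounded interval. By \eqref{dom}, the complement of this region contributes $O_R(s^{-4})$ to $\int D_j\,dx$. Moreover,
$$\int_{Rs<|z|<1/R}|z|^{-2}\,dz=2\pi\log(1/s)+O_R(1).$$
Letting $s\to0$ and then $R\to\infty$, we obtain \eqref{hyp} for model (a), with $w(s)=s^{-4}\log(1/s)$ and $d\nu=2\pi\,dt$ on the line $z=0$. Therefore
$$\frac{s^4N(s,G_u)}{\log(1/s)}\to\frac{2\pi}{8\pi^2}\int|u(0,t)|^4dt=\frac1{4\pi}\int|u(0,t)|^4dt .$$
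This completes the proof of Theorem \ref{T3}. \qed

\end{document}
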